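# A short proof of the Ebert–van Saarloos correction for Fisher–KPP fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nolen, Roquejoffre and Ryzhik proved that a Fisher–KPP front with step-like initial data is located at $2t-\frac32\log t+a-3\sqrt{\pi/t}+O(t^{-1+\gamma})$, with a corresponding weighted estimate for the solution. We give a short proof based on one explicit barrier and Duhamel's formula for the heat equation on the line. Bramson's asymptotics are obtained along the way rather than assumed. The proof gives the optimal error $O(t^{-1}\log t)$ and needs only a moment condition on the data.

## 1. Introduction

Let $u$ be the bounded solution of
$$u_t=u_{xx}+u-u^2,\qquad u(0,\cdot)=u_0,\qquad 0\le u_0\le1. \tag{1}$$
Let $\phi$ be the travelling wave of speed 2 [1]. It satisfies $\phi''+2\phi'+\phi-\phi^2=0$, $\phi'<0$ and $\phi(-\infty)=1$. We use the classical normalization
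$$\Phi(x):=e^x\phi(x)=x+k+o(1)\qquad(x\to+\infty),$$
where $k$ is a universal constant.

### Known results

Bramson [2] located the front at $2t-\frac32\log t+a+o(1)$. PDE proofs were given in [3], up to $O(1)$, and in [4]. Ebert and van Saarloos [5] predicted that the next term is $-3\sqrt{\pi/t}$.

Nolen, Roquejoffre and Ryzhik [6] proved this prediction for compact perturbations of a step, with error $O(t^{-1+\gamma})$ for every $\gamma>0$. Graham [7] extended their method and found the next term, $\frac98(5-6\log2)\,t^{-1}\log t$. To my knowledge these are the only proofs for (1).

The papers [8, 9] treat a linear model with an absorbing boundary. The derivations in [10, 11] rest on a formal singularity analysis. The simple argument of [12] gives convergence in shape at rate $O(1/t)$ for steep data, but does not give the correction to the position.

### The result

Define $P$ on $[0,\infty)$ by
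$$P(0)=P'(0)=0,\qquad P''(0)=\tfrac32,\qquad P'''(\eta)=\tfrac32\,e^{\eta^2/4}\int_\eta^\infty e^{-s^2/4}\,ds .$$
Put $h_0(\eta)=\eta e^{-\eta^2/4}$ and $h_1(\eta)=P(\eta)e^{-\eta^2/4}$. With $x_+=\max(x,0)$, set
$$H(t,z)=\sqrt t\,h_0\Big(\frac z{\sqrt t}\Big)+h_1\Big(\frac z{\sqrt t}\Big),\qquad W(t,x)=\Phi(x)+H(t,z)-z,\quad z=(x+k)_+ .$$
Thus $W$ is the wave $\Phi$ with its linear tail $z$ replaced by the Gaussian tail $H$.

**Theorem.** *Suppose that $u_0$ is not almost everywhere zero and that $\int_0^\infty x^pe^xu_0(x)\,dx<\infty$ for some $p\in[1,3]$. Then there is $a\in\mathbb R$ such that, with*
$$X(t)=2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t},$$
*we have*
$$\big|u(t,X(t)+x)-e^{-x}W(t,x)\big|\le\varepsilon(t)\,(1+x_+)\,e^{-x}\qquad(t\ge1,\ x\in\mathbb R). \tag{2}$$
*Here $\varepsilon$ is bounded and, as $t\to\infty$,*
$$\varepsilon(t)=O\Big(\frac{\log t}{t}\Big)\ \text{ if }p=3,\qquad \varepsilon(t)=o\big(t^{-(p-1)/2}\big)\ \text{ if }p<3 .$$
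*Moreover, for each $s\in(0,1)$,*
$$\max\{x:u(t,x)=s\}=X(t)+\phi^{-1}(s)+O(\varepsilon(t))\qquad(t\to\infty). \tag{3}$$

The case $p=3$ contains the main result of [6], namely its Theorem 1.3 and Corollary 1.4. Section 5 gives the translation between the two statements. By [7], the error $t^{-1}\log t$ cannot be improved. We do not recover Graham's coefficient.

### What is new

The main contribution is the proof. The argument of [6] starts from the convergence theorem of [4] and glues two expansions at $x=t^\gamma$, which creates a Dirac mass. It then reduces the problem to a Dirichlet problem in self-similar variables. Two rounds of spectral and energy estimates follow, each with an upgrade from $L^2$ to $L^\infty$.

We need none of these steps. We stay in the frame $2t$, where the error $w$ solves a heat equation with absorption and without drift, and we alternate two estimates:

* A barrier shows that, near the front, $w$ is smaller than its supremum by a factor $t^{-1/2}$.
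* Duhamel's formula shows that the supremum of $w$ is controlled by its size near the front and by its first moment.

Choosing $a$ removes the first moment. Starting from the trivial bound, four rounds give the theorem. Apart from the facts about $\phi$ stated above, we use only the heat kernel and the maximum principle.

The weaker hypothesis on $u_0$ comes at almost no cost. The case $p=1$ gives Bramson's position under his integral condition. The case $p=2$ gives the term $-3\sqrt{\pi/t}$ under the condition predicted from the free boundary model of [10]. I have not found a previous proof of the latter statement for (1).

Several ingredients are borrowed. The profile $H$ is the outer expansion of [5, 6], written explicitly. The role of the Dirichlet heat kernel and of its conserved first moment comes from [3]. The nonlinearity is also treated as a source for the linear equation in [11].

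**Conventions.** Throughout, $t\ge1$ and $\|\cdot\|$ is the supremum norm on $\mathbb R$. The heat kernel is $G_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. Constants $C$ may depend on $u_0$, $p$ and $a$. We apply the maximum principle and Duhamel's formula to bounded $C^1$ functions with locally bounded second space derivative. Differential equations and inequalities are understood almost everywhere.

## 2. The equation for the error

The function $v(t,y)=e^yu(t,2t+y)$ solves
$$v_t=v_{yy}-e^{-y}v^2 .$$
Its initial value $v_0=e^yu_0$ satisfies $\int_{\mathbb R}(1+|y|^p)v_0\,dy<\infty$. Since $0<u\le1$ and $v(t)\le G_t*v_0$, we have
$$0<v\le\min(e^y,Ct^{-1/2}),\qquad \int_{\mathbb R}(1+|y|^p)\,v(1,y)\,dy<\infty. \tag{4}$$

The wave satisfies $\Phi''=e^{-x}\Phi^2$, so $0<\Phi''\le Ce^{-|x|/2}$. Integrating from $\pm\infty$ shows that $0<\Phi'<1$, and that $\rho(x):=\Phi(x)-(x+k)_+$ satisfies
$$\rho\ge0,\qquad \rho+|\rho'|\le Ce^{-|x|/2}. \tag{5}$$
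Next, $P'''(\eta)=\frac32\int_0^\infty e^{-s^2/4-s\eta/2}\,ds$ is positive and bounded, so $0\le P\le C(\eta^2+\eta^3)$. Hence $0\le H\le C\min(z,\sqrt t)$ and $|H-z|\le C(1+z)^3/t$. Since $W=\rho+H=\Phi+(H-z)$, we get
$$0\le W\le C\min(e^x,\,1+x_+,\,\sqrt t),\qquad |W-\Phi|\le\frac{C(1+x_+)^3}{t}\,\mathbf 1_{x>-k}. \tag{6}$$

For now let $a\in\mathbb R$ be arbitrary, and put
$$m(t)=a-\tfrac32\log t-3\sqrt{\pi/t},\qquad V(t,y)=e^{m(t)}\,W(t,y-m(t)).$$
Note that $e^{m(t)}$ is comparable to $t^{-3/2}$.

**Lemma 1.** *The residual $R=V_t-V_{yy}+e^{-y}V^2$ satisfies*
$$|R(t,y)|\le Ct^{-5/2}e^{-|y-m(t)|/2}+Ct^{-3}e^{-|y|/\sqrt t}. \tag{7}$$
*Moreover, $\int_{\mathbb R}yV(t,y)\,dy\to2\sqrt\pi\,e^a$ as $t\to\infty$.*

*Proof.* Let $b=P'''(0)=\frac32\sqrt\pi$. The coefficient $3\sqrt\pi$ in $m$ is chosen so that $m'=-\frac32t^{-1}+bt^{-3/2}$. We have
$$P''-\tfrac\eta2P'+P=\tfrac32+b\eta-\tfrac34\eta^2 .$$
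Indeed, the two sides have the same value and slope at $0$, and the second derivative of the left side is $P''''-\frac\eta2P'''=-\frac32$. Multiplying by $e^{-\eta^2/4}$ gives the second identity below, and the first is immediate:
$$h_0''+\tfrac\eta2h_0'+h_0=0,\qquad h_1''+\tfrac\eta2h_1'+\tfrac32h_1-\tfrac32h_0'-bh_0=0. \tag{8}$$

Expand $S:=H_t-H_{zz}+m'(H-H_z)$ in powers of $t$ at fixed $\eta=z/\sqrt t$. The coefficients of $-t^{-1/2}$ and $-t^{-1}$ are the left sides of (8). What remains is
$$S=t^{-3/2}\big(\tfrac32h_1'+bh_1-bh_0'\big)-bt^{-2}h_1'=O(t^{-3/2}e^{-\eta}).$$

The function $W$ is $C^1$, because $H(t,0)=0$ and $H_z(t,0)=1$. With $x=y-m(t)$, the equation $\Phi''=e^{-x}\Phi^2$ gives
$$\begin{aligned}e^{-m}R&=W_t-W_{xx}+m'(W-W_x)+e^{-x}W^2\\&=S\,\mathbf 1_{x>-k}+m'(\rho-\rho')+e^{-x}(W^2-\Phi^2).\end{aligned}$$
By (5) and (6), the last two terms are $O(t^{-1}e^{-|x|/2})$. For $x>-k$ we have $\eta\ge|y|/\sqrt t-C$. This proves (7).

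Finally, $\rho$ contributes $o(1)$ to $\int yV\,dy$, while $H$ contributes
$$e^m\sqrt t\int_0^\infty(\sqrt t\,\eta+m-k)(\sqrt t\,h_0+h_1)\,d\eta\ \longrightarrow\ e^a\int_0^\infty\eta^2e^{-\eta^2/4}\,d\eta=2\sqrt\pi\,e^a.\qquad\square$$

The error $w=v-V$ solves the linear equation
$$\mathcal Lw:=w_t-w_{yy}+qw=-R,\qquad q=e^{-y}(v+V).$$
Put $q_0=\phi(-k)>0$. By (4) and (6),
$$|w|\le C\min(e^y,t^{-1/2}),\qquad 0\le q\le C\min(1,e^{-y}),\qquad q\ge q_0\ \text{ for }y\le m(t)-k. \tag{9}$$
The last bound holds because $e^{-y}V=\phi(y-m(t))$ in that region.

## 3. Two linear estimates

**Lemma 2 (gain near the front).** *For $T\ge2$ let $A(T)=T^{-2}+\sup_{T/2\le t\le T}\|w(t)\|$. Then*
$$|w(T,y)|\le C\,\frac{A(T)}{\sqrt T}\,\big(1+(y-m(T))_+\big)\qquad(y\in\mathbb R).$$

*Proof.* Let $\xi=y+k-\min_{[T/2,T]}m$. The oscillation of $m$ on $[T/2,T]$ is bounded independently of $T$. So on this time interval, (9) and (7) give
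$$q\ge q_0\ \text{ for }\xi\le0,\qquad |R|\le CA(T)\big(T^{-1/2}e^{-|\xi|/2}+T^{-1}\big).$$
On the region $T/2\le t\le T$, $\xi\le\sqrt T$, consider the bounded $C^1$ function
$$\psi=\frac{T-t}{T}-\frac{\xi_+^2}{T}+\frac{g(\xi)+4/q_0}{\sqrt T},\qquad g(\xi)=\begin{cases}5e^{\xi/2},&\xi\le0,\\ 2\xi+6-e^{-\xi/2},&\xi\ge0.\end{cases}$$
There $\psi\ge(T-t)/T+\xi_+/\sqrt T$. Thus $\psi\ge0$, and $\psi\ge\frac12$ on the parabolic boundary. Moreover,
$$\mathcal L\psi\ge\frac1T+\frac{e^{-\xi/2}}{4\sqrt T}\quad(\xi>0),\qquad \mathcal L\psi\ge-\frac1T+\frac{4-5/4}{\sqrt T}\ge\frac1{\sqrt T}\quad(\xi<0).$$
The maximum principle gives $|w|\le CA(T)\psi$. At $t=T$ this is the claim for $\xi\le\sqrt T$. For $\xi>\sqrt T$ the claim follows from $|w|\le A(T)$. $\square$

The second estimate uses the odd heat kernel $\Gamma_t(y,\xi)=G_t(y-\xi)-G_t(y+\xi)$. We need two properties of it:
$$\int_0^\infty|\Gamma_r(y,\xi)|\,dr=\min(|y|,|\xi|), \tag{10}$$
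$$\big|\Gamma_{t-s}(y,\xi)+2\xi\,G_t'(y)\big|\le\frac{C|\xi|}{t}\min\Big(1,\frac{s+\xi^2}{t}\Big)\qquad(0\le s\le t/2). \tag{11}$$
Identity (10) is the formula for the Green function of the half-line. In (11), each term on the left is $O(|\xi|/t)$ because $\|G_t'\|=Ct^{-1}$. The other bound is Taylor's formula in $\xi$ and $s$, with $\|\partial_tG_t'\|=\|G_t'''\|=Ct^{-2}$.

Define
$$M(t)=\int_{\mathbb R}y\,w(t,y)\,dy,\qquad E(t)=\int_{\mathbb R}|\xi|\min\Big(1,\frac{1+\xi^2}{t}\Big)|w(1,\xi)|\,d\xi .$$
By (4) and the exponential decay of $V(1,\cdot)$, the function $(1+|\xi|^p)\,w(1,\xi)$ is integrable. Hence $E$ is bounded. Using dominated convergence when $p<3$, we also get
$$E(t)=O(1/t)\ \text{ if }p=3,\qquad E(t)=o\big(t^{-(p-1)/2}\big)\ \text{ if }p<3. \tag{12}$$

Call an exponent $\alpha\in[0,2]$ *admissible* if $\|w(t)\|=O(t^{-\alpha})$.

**Lemma 3 (gain everywhere).** *Let $\alpha$ be admissible, and put $\beta=\min(\alpha+0.4,\,2)$ and $c=1/30$. Then*
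$$\min(1,e^{-y})\,|w(t,y)|\le Ct^{-\beta}e^{-c|y|}, \tag{13}$$
$$|M'(t)|\le Ct^{-\beta}, \tag{14}$$
$$\|w(t)\|\le C\Big(t^{-\beta}+\frac{\log t}{t^2}+\frac{E(t)+|M(t/2)|}{t}\Big)\qquad(t\ge2). \tag{15}$$

*Proof.* Lemma 2, or (9) when $t\le2$, gives
$$|w(t,y)|\le Ct^{-\beta-0.1}\big(\log(2t)+y_+\big).$$
This implies (13) for $y\ge0$. For $y\le0$, write $|w|=|w|^{1-c}|w|^c$. Use the bound just displayed in the first factor and $|w|\le Ce^y$ in the second. Since $(1-c)(\beta+0.1)>\beta$, this proves (13).

Now write the equation as $w_t=w_{yy}-F$, where $F=qw+R$. By (7), (9), (13) and the bound $e^{c|m(t)|}\le Ct^{1/20}$,
$$|F(t,y)|\le Cf(t,y),\qquad f(t,y):=t^{-\beta}e^{-c|y|}+t^{-3}e^{-|y|/\sqrt t}.$$
As $\beta\le2$, we have
$$\int_{\mathbb R}|y|\,f(t,y)\,dy\le Ct^{-\beta},\qquad\int_{\mathbb R}|y|^3f(t,y)\,dy\le Ct^{1-\beta}. \tag{16}$$

Duhamel's formula reads $w(t)=G_{t-1}*w(1)-\int_1^tG_{t-s}*F(s)\,ds$. Taking its first moment gives
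$$M(t)=M(1)-\int_1^t\!\!\int_{\mathbb R}\xi\,F(s,\xi)\,d\xi\,ds, \tag{17}$$
which proves (14). Taking its odd part gives
$$w(t,y)-w(t,-y)=\int_{\mathbb R}\Gamma_{t-1}(y,\xi)\,w(1,\xi)\,d\xi-\int_1^t\!\!\int_{\mathbb R}\Gamma_{t-s}(y,\xi)\,F(s,\xi)\,d\xi\,ds .$$

For $t/2\le s\le t$ we have $f(s,\cdot)\le Cf(t,\cdot)$. By (10) and (16), these times contribute $O(t^{-\beta})$.

In the remaining terms, replace the kernel by $-2\xi G_t'(y)$. By (17) the result is $-2G_t'(y)M(t/2)$, which is $O(|M(t/2)|/t)$. By (11) and (16), the replacement costs at most
$$\frac{CE(t)}{t}+\frac{C}{t^2}\int_1^{t/2}s^{1-\beta}\,ds\le C\Big(\frac{E(t)}{t}+t^{-\beta}+\frac{\log t}{t^2}\Big).$$
So $|w(t,y)-w(t,-y)|$ is bounded by the right side of (15). For $y\ge0$, (13) gives $|w(t,-y)|\le Ct^{-\beta}$, and (15) follows. $\square$

## 4. Proof of the theorem

**Step 1: the first moment of $v$ converges.** Let $a$ be arbitrary. By (9), the exponent $0.5$ is admissible. Lemma 3, with $\beta=0.9$, gives $|M(t)|\le Ct^{0.1}$, and then (15) shows that $0.9$ is admissible.

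Apply Lemma 3 again, now with $\beta=1.3$. By (14), $M(t)$ converges. By Lemma 1, the limit
$$\mu=\lim_{t\to\infty}\int_{\mathbb R}y\,v(t,y)\,dy$$
therefore exists and is finite. It does not depend on $a$.

**Step 2: $\mu>0$.** For $y\ge0$, (13) and (6) give
$$e^{-y}v\le e^{-y}|w|+e^{-y}V\le Ct^{-1.3}.$$
Thus $v\exp\big(C\int_1^ts^{-1.3}ds\big)$ is a positive supersolution of the heat equation on $y>0$, and the exponential factor is bounded. Comparison with the Dirichlet solution gives a constant $\kappa>0$ such that
$$v(t,y)\ge\kappa\int_0^\infty\Gamma_{t-1}(y,\xi)\,v(1,\xi)\,d\xi\qquad(t>1,\ y\ge0).$$
Since $\int_0^\infty y\,\Gamma_{t-1}(y,\xi)\,dy=\xi$, it follows that
$$\int_0^\infty y\,v(t,y)\,dy\ge\kappa\int_0^\infty\xi\,v(1,\xi)\,d\xi>0 .$$
On the other hand, $\int_{-\infty}^0y\,v(t,y)\,dy\to0$ by (4) and dominated convergence. Hence $\mu>0$.

**Step 3: proof of (2).** Fix $a$ by
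$$2\sqrt\pi\,e^a=\mu,$$
so that $M(t)\to0$. If $\alpha\ge0.9$ is admissible, then $\beta>1$, and integrating (14) from infinity gives $|M(t)|\le Ct^{1-\beta}$. So (15) becomes
$$\|w(t)\|\le C\Big(t^{-\beta}+\frac{\log t}{t^2}+\frac{E(t)}{t}\Big),\qquad\beta=\min(\alpha+0.4,\,2). \tag{18}$$
By Step 1 we may start from $\alpha=0.9$. We iterate, using (12).

* If $p=3$, then (18) shows in turn that $1.3$ and $1.7$ are admissible, and then that $\|w(t)\|=O(t^{-2}\log t)$.
* If $p<3$, each use of (18) replaces $\alpha$ by $\min(\alpha+0.4,\frac{p+1}2)$. We reach $\alpha=\frac{p+1}2$ in at most three steps. Then $\beta>\frac{p+1}2$, and one more use gives $\|w(t)\|=o(t^{-(p+1)/2})$.

By the definitions of $v$ and $V$,
$$e^xu(t,X(t)+x)-W(t,x)=e^{-m(t)}\,w(t,m(t)+x),$$
and $e^{-m(t)}\le Ct^{3/2}$. For $t\ge2$, Lemma 2 therefore gives (2) with $\varepsilon(t)=Ct\,A(t)$, which has the stated decay. For $1\le t\le2$, (2) holds with a constant $\varepsilon$ because $w$ is bounded.

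**Step 4: proof of (3).** Let $x_s=\phi^{-1}(s)$. Since $A(t)\ge t^{-2}$, we have $1/t=O(\varepsilon(t))$. So (2) and (6) give
$$\sup_{x\ge x_s-1}|u(t,X(t)+x)-\phi(x)|=O(\varepsilon(t)).$$
Recall that $\phi'<0$. For a large constant $K$ and all large $t$, it follows that $u(t,X(t)+x)>s$ at $x=x_s-K\varepsilon(t)$, while $u(t,X(t)+x)<s$ for every $x\ge x_s+K\varepsilon(t)$. This proves (3). $\blacksquare$

## 5. The statement of Nolen, Roquejoffre and Ryzhik

The data in [6] vanish for large $x$, so the theorem applies with $p=3$. Their Corollary 1.4 follows at once from (3).

Their Theorem 1.3, restated there as Theorem 4.1, is (2) with error $C_\gamma(1+|x|)e^{-x}t^{-1+\gamma}$ and with $W$ replaced by the glued profile
$$V_{app}(t,x)=\begin{cases}\Phi(x+\zeta(t)),&x<t^\delta,\\ H(t,x+k),&x\ge t^\delta.\end{cases}$$
Here $\delta>0$ is small, and the shift $\zeta(t)=O(t^{3\delta-1})$ makes $V_{app}$ continuous. Their outer corrector $V_1^+$ is our $h_1$, since both solve the second equation in (8) with zero value and slope at the origin.

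For large $t$ and $x\ge t^\delta$, we have $W-V_{app}=\rho(x)=O(e^{-t^\delta/2})$. For $x<t^\delta$, (6) and $0<\Phi'<1$ give $|W-V_{app}|\le Ct^{3\delta-1}$. Hence (2) yields
$$\big|e^xu(t,X(t)+x)-V_{app}(t,x)\big|\le C_\delta\,\frac{1+|x|}{t^{1-3\delta}}\qquad(t\ge1,\ x\in\mathbb R).$$
Taking $\delta\le\gamma/3$ gives their theorem for their own approximate solution. (In [6] the letter $\gamma$ serves for both small exponents. In our notation their proof ends with the error $t^{-1+101\delta}$.)

## References

1. A. Kolmogorov, I. Petrovskii, N. Piskunov, Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique, *Bull. Univ. État Moscou* A 1 (1937), 1–25.
2. M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983), no. 285.
3. F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher–KPP equations, *Netw. Heterog. Media* 8 (2013), 275–289.
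4. J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher–KPP equation, arXiv:1604.02994.
5. U. Ebert, W. van Saarloos, Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts, *Physica D* 146 (2000), 1–99.
6. J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Refined long time asymptotics for Fisher–KPP fronts, arXiv:1607.08802.
7. C. Graham, Precise asymptotics for Fisher–KPP fronts, *Nonlinearity* 32 (2019), 1967–1998.
8. C. Henderson, Population stabilization in branching Brownian motion with absorption and drift, *Commun. Math. Sci.* 14 (2016), 973–985.
9. J. Berestycki, É. Brunet, S. C. Harris, M. I. Roberts, Vanishing corrections for the position in a linear model of FKPP fronts, arXiv:1510.03329.
10. J. Berestycki, É. Brunet, B. Derrida, Exact solution and precise asymptotics of a Fisher–KPP type front, arXiv:1705.08416.
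11. J. Berestycki, É. Brunet, B. Derrida, A new approach to computing the asymptotics of the position of Fisher–KPP fronts, *EPL* 122 (2018), 10001.
12. J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523.
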